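\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\lH{\mathcal{H}}
\def\lV{\mathcal{V}}
\def\lW{\mathcal{W}}
\def\lF{\mathcal{F}}
\def\lN{\mathcal{N}}
\def\lK{\mathcal{K}}
\def\mA{\mathbf{A}}
\def\mP{\mathbf{P}}
\def\mM{\mathbf{M}}
\def\mE{\mathbf{E}}
\def\dom{\operatorname{dom}}
\def\ran{\operatorname{ran}}
\def\re{\operatorname{Re}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\loc{\mathrm{loc}}
\def\wto{\rightharpoonup}
\def\eps{\varepsilon}
\def\scp#1#2{\langle #1 \mid #2 \rangle}
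\def\iscp#1#2{[\, #1 \mid #2 \,]}

\begin{document}

\title[G-compactness of Friedrichs systems characterised]{Necessary and sufficient conditions for G-compactness of Friedrichs systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the $G$-compactness theorem of Burazin, Erceg and Waurick for Friedrichs systems holds. The principal part may be any closed, densely defined operator and may vary along the sequence, together with its boundary conditions. The coefficients may be nonlinear. For classical systems with a constant coefficient principal part we also characterise the absence of memory effects by an algebraic condition on the symbol. Under this condition the homogenised coefficient is independent of the boundary conditions, and linear systems are $G$-compact for arbitrary sequences of dissipative boundary conditions.
\end{abstract}

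\maketitle

\textbf{MSC2020}: 35B27, 35F45, 47B44, 47H05

\textbf{Keywords}: $G$-convergence, $G$-compactness, Friedrichs systems, Monotone operators, Memory effects

\section{Introduction}

In homogenisation one solves a sequence of equations with increasingly heterogeneous coefficients and asks which equation governs the weak limits of the solutions. A class of equations is $G$-compact if, after passing to a subsequence, the answer is always an equation of the same class. We study this property for the symmetric positive systems of Friedrichs \cite{F}, which cover elliptic, parabolic and hyperbolic problems, and for their Hilbert space version \cite{EGC,AEM}.

Burazin and Vrdoljak \cite{BV} proved $G$-compactness for such systems under a continuity hypothesis on the boundary form, called (K1). Burazin, Erceg and Waurick \cite{BEW} removed that hypothesis. In operator terms, their theorem concerns a fixed $m$-accretive extension $A$ of a densely defined skew-symmetric operator, and linear operators $M_n$ with $\re M_n\geq\alpha$ and $\re M_n^{-1}\geq 1/\beta$. It states that a subsequence of $(A+M_n)^{-1}$ converges weakly to $(A+M)^{-1}$, where $M$ obeys the same bounds.

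Our main result, Theorem \ref{thm:main}, extends this in three directions: (1) the principal part need not be accretive, nor extend a skew-symmetric operator; (2) the principal part and its domain may depend on $n$; (3) the coefficients may be nonlinear. In this generality we give three conditions which together are \emph{necessary and sufficient} for $G$-compactness. For $m$-accretive principal parts they reduce to strong convergence of the resolvents and their adjoints. For a fixed principal part they show that the sign condition (V) on the boundary form, assumed in \cite{BV,BEW}, can be relaxed for given $\alpha,\beta$, but is necessary if all $\alpha,\beta$ are to be admitted.

The limit in \cite{BEW} is an abstract operator, and it may be nonlocal even if all $M_n$ are matrix fields. Our second result, Theorem \ref{thm:local}, identifies the constant coefficient systems for which this happens. Local coefficients always have local limits if and only if the quadratic forms of the principal matrices vanish on the kernel of the symbol. Sufficiency also holds for Lipschitz principal coefficients and nonlinear local laws.

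Let us relate this to earlier work. The notions of $G$- and $H$-convergence are due to Spagnolo \cite{S} and to Murat and Tartar \cite{MT}. Monotone divergence form equations are treated in \cite{T09,CDD}; we borrow from that theory the class of nonlinear coefficients and the use of oscillating test functions. Nonlocal $H$-convergence was introduced in \cite{W}, see also \cite{BW}. It is applied in \cite{BSW} to a fixed skew-selfadjoint principal part with compact resolvent modulo its kernel. In \cite{BEW2} the theorem of \cite{BEW} is carried over to evolutionary equations, again for linear coefficients and a fixed skew-selfadjoint operator. We know of no earlier necessary and sufficient condition for $G$-compactness in this setting.

Our sufficiency proof starts, as in \cite{BV,BEW}, from a weak limit of solution operators, and the idea that semicontinuity can replace continuity comes from \cite{BEW}. The positive half of Theorem \ref{thm:local} builds on the $H$-compactness result of \cite{BV}. That result concerns linear systems with a constant coefficient principal part, under additional hypotheses which are verified there by compensated compactness for the diffusion and heat equations. The negative half generalises Tartar's example of memory effects \cite{T90}.

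Section \ref{sec:abstract} contains the setting, the main theorem and its corollaries. Section \ref{sec:forms} collects some properties of two quadratic forms, and Section \ref{sec:proof} gives the proof. Classical Friedrichs operators and examples are the subject of Section \ref{sec:classical}.

\section{G-convergence and abstract Friedrichs operators}\label{sec:abstract}

\subsection{Abstract Friedrichs operators}

Throughout, $\lH\neq\{0\}$ is a separable Hilbert space over $\K\in\{\R,\mathbb C\}$, with scalar product linear in the first entry. Weak convergence is denoted by $\wto$. A linear operator $A$ is \emph{accretive} if $\re\scp{Au}{u}\geq0$ on $\dom A$. It is \emph{$m$-accretive} if, in addition, $A+\lambda$ is onto for one, and hence every, $\lambda>0$. It is then closed and densely defined.

Let $L_0,\widetilde L_0$ be linear operators on a common dense domain $\mathcal D$ such that
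\[
\scp{L_0\phi}{\psi}=\scp{\phi}{\widetilde L_0\psi}\quad(\phi,\psi\in\mathcal D),\qquad L_0+\widetilde L_0\ \text{is bounded}.
\]
These are conditions (T1) and (T2) of \cite{BEW}. Put $L_1:=\widetilde L_0^*$, $Z:=\frac12\overline{L_0+\widetilde L_0}$ and $D:=L_1-Z$. The \emph{graph space} $\lW:=\dom D$ is a Hilbert space under the graph scalar product, and $\lW_0$ denotes the closure of $\mathcal D$ in $\lW$. The boundary form is
\[
\iscp uv:=\scp{Du}{v}+\scp{u}{Dv}\qquad(u,v\in\lW).
\]
It vanishes if one of its arguments lies in $\lW_0$. For a subspace $\lV\subseteq\lW$ let $\widetilde\lV:=\lV^{[\perp]}$ be its orthogonal complement with respect to this form. One says that $\lV$ satisfies (V) if $\lV=\widetilde\lV^{[\perp]}$ and the form is non-negative on $\lV$ and non-positive on $\widetilde\lV$. We use the following known facts.

\begin{theorem}[see \cite{AEM,ES,BES}]\label{thm:known}
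A subspace $\lV\subseteq\lW$ satisfies {\rm(V)} if and only if $\lW_0\subseteq\lV$ and $D|_\lV$ is $m$-accretive. In this case $(D|_\lV)^*=-D|_{\widetilde\lV}$. Such subspaces always exist.
\end{theorem}

\subsection{G-compactness}

Fix $0<\alpha<\beta$ and put $m:=(\alpha+\beta)/2$. For $u,v\in\lH$ define
\[
Q_1(u,v):=\re\scp vu-\alpha\|u\|^2,\qquad Q_2(u,v):=\re\scp vu-\tfrac1\beta\|v\|^2,
\]
and let $\lK:=\{(u,v): Q_1(u,v)\geq0,\ Q_2(u,v)\geq0\}$. Let $\lN=\lN(\lH)$ be the set of maps $M\colon\lH\to\lH$ with $M0=0$ and
\[
(u-u',Mu-Mu')\in\lK\qquad(u,u'\in\lH).
\]
Let $\lF$ be the set of linear elements of $\lN$. The class $\lF_{\alpha,\beta}$ of \cite{BEW} is $\lF-Z$. Thus the operators $L_1|_\lV+C$ studied there are exactly the operators $D|_\lV+M$ with $M\in\lF$ and $\lV$ satisfying (V).

\begin{definition}[\textbf{G-convergence and G-compactness}]
Bijections $T_n\colon\dom T_n\to\lH$ \emph{$G$-converge} to a bijection $T\colon\dom T\to\lH$ if $T_n^{-1}f\wto T^{-1}f$ for all $f\in\lH$.

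Let $A$ and $A_n$ be closed, densely defined linear operators on $\lH$. A class $\mathcal C\subseteq\lN$ is \emph{$G$-compact for $((A_n)_n,A)$} if the following holds for every sequence $(M_n)_n$ in $\mathcal C$. The map $A_n+M_n$ is bijective for all large $n$, and every subsequence of $(A_n+M_n)_n$ has a further subsequence which $G$-converges to $A+M$ for some $M\in\mathcal C$. If $A_n=A$ for all $n$, we say that $\mathcal C$ is \emph{$G$-compact for $A$}.
\end{definition}

For a linear operator $B$ and $u\in\dom B$ put $q_i^B(u):=-Q_i(u,-Bu)$, that is,
\[
q_1^B(u)=\re\scp{Bu}{u}+\alpha\|u\|^2,\qquad q_2^B(u)=\re\scp{Bu}{u}+\tfrac1\beta\|Bu\|^2 .
\]

\begin{theorem}[\textbf{Characterisation of G-compactness}]\label{thm:main}
Let $A$ and $A_n$ be closed, densely defined linear operators on $\lH$. The following are equivalent.
\begin{enumerate}
\item[i)] $\lF$ is $G$-compact for $((A_n)_n,A)$.
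\item[ii)] $\lN$ is $G$-compact for $((A_n)_n,A)$.
\item[iii)] The following three conditions hold.
\begin{itemize}
\item[(G1)] $A+m$ and, for large $n$, $A_n+m$ are bijective. Their inverses $R$ and $R_n$ satisfy $R_n\to R$ and $R_n^*\to R^*$ strongly.
\item[(G2)] There is $c>0$ such that, for all large $n$,
\[
\max\{q_1^{A_n}(u),q_2^{A_n}(u)\}\geq c\|u\|^2\qquad(u\in\dom A_n).
\]
\item[(G3)] If $n_1<n_2<\dots$, $w_k\in\dom A_{n_k}$, $w_k\wto0$ and $A_{n_k}w_k\wto0$, then
\[
\liminf_{k\to\infty}q_i^{A_{n_k}}(w_k)\geq0\qquad(i=1,2).
\]
\end{itemize}
\end{enumerate}
Suppose that these statements hold, that $M_n,M\in\lN$, and that a subsequence of $A_n+M_n$ $G$-converges to $A+M$. Then, along this subsequence, $u_n:=(A_n+M_n)^{-1}f$ and $u:=(A+M)^{-1}f$ satisfy $A_nu_n\wto Au$ and $M_nu_n\wto Mu$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. We first draw three consequences.

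\begin{corollary}\label{cor:accr}
If $A$ and all $A_n$ are $m$-accretive, then $\lF$, or equivalently $\lN$, is $G$-compact for $((A_n)_n,A)$ if and only if $R_n\to R$ and $R_n^*\to R^*$ strongly. In particular, both classes are $G$-compact for every $m$-accretive operator.
\end{corollary}

\begin{proof}
Here $q_1^{A_n}(u)\geq\alpha\|u\|^2$ and $q_2^{A_n}(u)\geq0$, so (G2) and (G3) hold.
\end{proof}

The main theorem of \cite{BEW} is the case of the class $\lF$ and $A_n=A=D|_\lV$ with $\lV$ satisfying (V). The weak convergence in $\lW$ asserted there is the last statement of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:fixed}
Let $A$ be closed and densely defined.
\begin{enumerate}
\item[i)] $\lF$, or equivalently $\lN$, is $G$-compact for $A$ if and only if $A+m$ is bijective, $\max\{q_1^A,q_2^A\}\geq c\|\cdot\|^2$ for some $c>0$, and $q_1^A,q_2^A$ are weakly sequentially lower semicontinuous on $\dom A$ equipped with the graph norm.
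\item[ii)] This is the case for all $0<\alpha<\beta$ if and only if $A$ is $m$-accretive. For $A=D|_\lV$ with $\lW_0\subseteq\lV$, this means that $\lV$ satisfies {\rm(V)}.
\end{enumerate}
\end{corollary}

\begin{proof}
If $w_k\wto0$ in $\dom A$, then $q_i^A(u+w_k)=q_i^A(u)+q_i^A(w_k)+o(1)$. Hence (G3) is equivalent to lower semicontinuity, which proves i). If $\re\scp{Au}{u}<0$ for some $u$, then both $q_i^A(u)$ are negative for small $\alpha$ and large $\beta$. Together with i), Corollary \ref{cor:accr} and Theorem \ref{thm:known}, this gives ii).
\end{proof}

\begin{corollary}\label{cor:bc}
Let $\lV_n$ and $\lV$ satisfy {\rm(V)}, and let $P_n$ and $P$ be the orthogonal projections of $\lW$ onto these subspaces. Then $\lF$, or equivalently $\lN$, is $G$-compact for $((D|_{\lV_n})_n,D|_\lV)$ if and only if $P_n\to P$ strongly.
\end{corollary}

The condition is convergence of the subspaces in the sense of Mosco \cite{M}. The proof is at the end of Section \ref{sec:proof}.

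\begin{remark}
The convergence of the adjoints in (G1) is not automatic. If $U$ is the backward shift on $\ell^2$, then $A_n:=1+U^n$ and $A:=1$ are $m$-accretive and $R_n\to R$ strongly. However, $R_n^*$ does not converge strongly to $R^*$, since $(U^*)^n$ is an isometry.
\end{remark}

\section{Inequalities for the quadratic forms}\label{sec:forms}

The forms $Q_i(u,v)$ are concave in $v$, and $\|v\|\leq\beta\|u\|$ on $\lK$. Hence $\lN$ is convex and its elements are $\beta$-Lipschitz. For scalars $t\in\R$,
\begin{equation}\label{eq:scalar}
Q_1(u,tu)=(t-\alpha)\|u\|^2,\qquad Q_2(u,tu)=t(1-t/\beta)\|u\|^2 .
\end{equation}
In particular $Q_i(u,mu)=\delta_i\|u\|^2$ with constants $\delta_1,\delta_2>0$. If $(a_n,b_n)\to(a,b)$ strongly and $(w_n,z_n)\wto0$, expanding the forms gives
\begin{equation}\label{eq:split}
Q_i(a_n+w_n,b_n+z_n)=Q_i(a,b)+Q_i(w_n,z_n)+o(1).
\end{equation}

\begin{lemma}\label{lem:interp}
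The class $\lF$ is closed under taking adjoints. For every $(u,v)\in\lK$ there is $M\in\lF$ with $Mu=v$.
\end{lemma}

\begin{proof}
A bounded linear $M$ lies in $\lF$ if and only if $M+M^*\geq2\alpha$ and $\|M-\beta/2\|\leq\beta/2$. This gives the first claim.

If $u=0$, then $v=0$ and there is nothing to prove. Otherwise we may assume $\|u\|=1$. Write $v=zu+te$ with $z\in\K$, $t\geq0$ and, if $t>0$, a unit vector $e\perp u$. Let $E$ be the span of $u$ and $te$. Put $Mu:=v$, put $Me:=-tu+\bar ze$ if $t>0$, and put $M:=\alpha$ on $E^\perp$. On $E$ we have $M+M^*=2\re z$ and $M^*M=\|v\|^2$. Since $(u,v)\in\lK$ means $\re z\geq\alpha$ and $\re z\geq\|v\|^2/\beta$, we obtain $M\in\lF$.
\end{proof}

The next lemma is a form of the classical method of continuity.

\begin{lemma}\label{lem:cont}
Let $X$ be a set, let $G_0,E\colon X\to\lH$, and put $G_t:=G_0+tE$. Suppose that $G_0$ is bijective and that, for some $\kappa>0$,
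\[
\|Ex-Ey\|\leq\kappa\|G_tx-G_ty\|\qquad(x,y\in X,\ t\in[0,1]).
\]
Then $G_1$ is bijective.
\end{lemma}

\begin{proof}
If $G_t$ is bijective, then $EG_t^{-1}$ is $\kappa$-Lipschitz. By the contraction principle, $G_s=(I+(s-t)EG_t^{-1})G_t$ is bijective for $|s-t|<1/\kappa$. Finitely many steps lead from $0$ to $1$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $B$ be a linear operator with $\max\{q_1^B,q_2^B\}\geq c\|\cdot\|^2$, where $c>0$. Then, with $\gamma:=3/c+(c\beta)^{-1/2}$,
\begin{equation}\label{eq:apriori}
\|h\|\leq\gamma\|Bh+g\|\qquad\text{whenever }h\in\dom B\text{ and }(h,g)\in\lK.
\end{equation}
If $B+M$ is bijective for one $M\in\lN$, then it is bijective for all $M\in\lN$, with $\gamma$-Lipschitz inverse.
\end{lemma}

\begin{proof}
Put $e:=Bh+g$. Using $Q_i(h,g)\geq0$ and $\|g\|\leq\beta\|h\|$, we get
\begin{align*}
q_1^B(h)&=\re\scp eh-Q_1(h,g)\leq\|e\|\|h\|,\\
q_2^B(h)&=\re\scp eh-Q_2(h,g)+\tfrac1\beta\bigl(\|e-g\|^2-\|g\|^2\bigr)\leq3\|e\|\|h\|+\tfrac1\beta\|e\|^2 .
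\end{align*}
Thus $c\|h\|^2\leq3\|e\|\|h\|+\|e\|^2/\beta$, which implies \eqref{eq:apriori}. For the last claim let $M,M'\in\lN$ with $B+M$ bijective. By convexity of $\lN$ and \eqref{eq:apriori}, Lemma \ref{lem:cont} applies with $X=\dom B$, $G_0=B+M$, $E=M'-M$ and $\kappa=2\beta\gamma$.
\end{proof}

\begin{lemma}\label{lem:graph}
Assume {\rm(G1)}.
\begin{enumerate}
\item[i)] For every $u\in\dom A$ there are $\phi_n\in\dom A_n$ with $\phi_n\to u$ and $A_n\phi_n\to Au$.
\item[ii)] If $u_n\in\dom A_n$, $u_n\wto u$ and $A_nu_n\wto\xi$ along a subsequence, then $u\in\dom A$ and $Au=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i) take $\phi_n:=R_n(A+m)u$. For ii) pass to the limit in $\scp{u_n}{\psi}=\scp{(A_n+m)u_n}{R_n^*\psi}$ to obtain $u=R(\xi+mu)$.
\end{proof}

\section{Proof of the main theorem --- Theorem \ref{thm:main}}\label{sec:proof}

Subsequences are not relabelled. Steps I--III prove iii)$\Rightarrow$ii)$\Rightarrow$i), and Steps IV--VII prove i)$\Rightarrow$iii).

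\smallskip\noindent\textbf{Step I. The limit solution operator.}
Assume iii) and let $M_n\in\lN$. By Lemma \ref{lem:apriori}, $S_n:=(A_n+M_n)^{-1}$ exists for large $n$ and is $\gamma$-Lipschitz, with $S_n0=0$. By Lemma \ref{lem:graph} i), the inequality in (G2) also holds for $A$, and hence so does \eqref{eq:apriori}.

Start with any subsequence. A diagonal argument on a countable dense set, combined with the uniform Lipschitz bound, gives a further subsequence and a map $S$ with $S_nf\wto Sf$ for all $f\in\lH$. The sequence $A_nS_nf=f-M_nS_nf$ is bounded. By Lemma \ref{lem:graph} ii), $Sf\in\dom A$ and
\begin{equation}\label{eq:flux}
A_nS_nf\wto ASf,\qquad M_nS_nf\wto f-ASf=:Kf .
\end{equation}
This argument also proves the last assertion of the theorem.

\smallskip\noindent\textbf{Step II. The inequalities pass to the limit.}
For $f,f'\in\lH$ put
\[
h_n:=S_nf-S_nf',\quad g_n:=M_nS_nf-M_nS_nf',\quad h:=Sf-Sf',\quad g:=Kf-Kf'.
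\]
Then $(h_n,g_n)\in\lK$ and $A_nh_n+g_n=f-f'=Ah+g$. Choose $\phi_n\to h$ as in Lemma \ref{lem:graph} i) and set $w_n:=h_n-\phi_n$. By \eqref{eq:flux}, $w_n\wto0$ and $A_nw_n\wto0$. Moreover,
\[
(h_n,g_n)=(\phi_n,\,g+Ah-A_n\phi_n)+(w_n,-A_nw_n),
\]
and the first pair on the right converges strongly to $(h,g)$. By \eqref{eq:split},
\[
0\leq Q_i(h_n,g_n)=Q_i(h,g)-q_i^{A_n}(w_n)+o(1).
\]
Condition (G3) now yields
\begin{equation}\label{eq:limitK}
(Sf-Sf',Kf-Kf')\in\lK\qquad(f,f'\in\lH).
\end{equation}

\smallskip\noindent\textbf{Step III. The limit coefficient.}
Put $E:=mS-K$ and $G_t:=I+tE=AS+(1-t)K+tmS$. With $h,g$ as above,
\[
G_tf-G_tf'=Ah+\bigl((1-t)g+tmh\bigr).
\]
For $t\in[0,1]$ we have $(h,(1-t)g+tmh)\in\lK$, by \eqref{eq:limitK} and concavity. Thus \eqref{eq:apriori} for $A$ gives
\[
\|Ef-Ef'\|\leq2\beta\|h\|\leq2\beta\gamma\|G_tf-G_tf'\|.
\]
By Lemma \ref{lem:cont}, $G_1=(A+m)S$ is bijective. So $S=RG_1$ is a bijection from $\lH$ onto $\dom A$. By \eqref{eq:limitK}, the map $KS^{-1}$ extends by continuity from the dense set $\dom A$ to some $M\in\lN$. We have $(A+M)S=I$, and ii) follows.

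If the $M_n$ are linear, then so are $S$, $K$ and $M$. More generally, every $G$-limit of linear operators is linear, so ii) implies i).

\smallskip\noindent\textbf{Step IV. Necessity of (G2).}
From now on assume i). When we prescribe coefficients only along a subsequence, we take $M_n=m$ for the other indices.

If (G2) fails, there are $n_1<n_2<\dots$ and unit vectors $u_k\in\dom A_{n_k}$ such that $v_k:=-A_{n_k}u_k$ satisfies $Q_i(u_k,v_k)\geq-1/k$ for $i=1,2$. The case $i=2$ shows that $(v_k)_k$ is bounded. Let $\delta:=\min\{\delta_1,\delta_2\}$, $t_k:=(1+k\delta)^{-1}$ and $v_k':=(1-t_k)v_k+t_kmu_k$. By concavity,
\[
Q_i(u_k,v_k')\geq-(1-t_k)/k+t_k\delta=0 .
\]
Lemma \ref{lem:interp} gives $M_{n_k}\in\lF$ with $M_{n_k}u_k=v_k'$. Then
\[
(A_{n_k}+M_{n_k})u_k=t_k(mu_k-v_k)\to0 .
\]
On the other hand, the inverses of these closed operators are bounded, and by i) they converge weakly along a subsequence. They are therefore uniformly bounded along that subsequence, which contradicts $\|u_k\|=1$.

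\smallskip\noindent\textbf{Step V. A test for weakly convergent sequences.}
Suppose that $u_n\in\dom A_n$ and that, along a subsequence,
\[
u_n\wto u,\qquad A_nu_n\wto\xi,\qquad Q_i(u_n-u,\xi-A_nu_n)\to\kappa_i\quad(i=1,2).
\]
We claim that, for every $v\in\lH$,
\begin{equation}\label{eq:test}
Q_i(u,v)+\kappa_i>0\ \ (i=1,2)\quad\Longrightarrow\quad u\in\dom A\ \text{ and }\ (u,v+\xi-Au)\in\lK .
\end{equation}
Indeed, put $v_n:=v+\xi-A_nu_n$. By \eqref{eq:split}, $Q_i(u_n,v_n)\to Q_i(u,v)+\kappa_i>0$. For large $n$, Lemma \ref{lem:interp} gives $M_n\in\lF$ with $M_nu_n=v_n$, that is, $(A_n+M_n)u_n=v+\xi$. By i), there is $M\in\lF$ with $u=(A+M)^{-1}(v+\xi)$. Thus $v+\xi-Au=Mu$, which proves \eqref{eq:test}.

\smallskip\noindent\textbf{Step VI. Necessity of (G1).}
Apply i) with $M_n=m$. Then $R_n$ exists for large $n$, and every subsequence has a further subsequence along which $A_n+m$ $G$-converges to some $A+M$. Fix $f\neq0$ and put $u:=(A+M)^{-1}f\neq0$ and $u_n:=R_nf$. Then $u_n\wto u$ and $A_nu_n\wto\xi:=f-mu$, and
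\[
\xi-A_nu_n=m(u_n-u).
\]
Let $N$ be any cluster value of $\|u_n-u\|^2$. Step V applies with $\kappa_i=\delta_iN\geq0$.

Put $e:=\xi-Au$. By \eqref{eq:scalar} and \eqref{eq:test}, $(u,tu+e)\in\lK$ for $\alpha<t<\beta$. Letting $t\to\alpha$ and $t\to\beta$, we find
\[
0\leq Q_1(u,\alpha u+e)=\re\scp eu,\qquad 0\leq Q_2(u,\beta u+e)=-\re\scp eu-\tfrac1\beta\|e\|^2 .
\]
Hence $e=0$, which says that $Mu=mu$. If $N>0$, then \eqref{eq:test} also applies to $v=tu$ with $t$ slightly smaller than $\alpha$. It gives $(u,tu)\in\lK$, contrary to \eqref{eq:scalar}. Thus $N=0$.

As $f$ was arbitrary, $A+M=A+m$. So $A+m$ is bijective and $R_n\to R$ strongly along the chosen subsequence. The limit does not depend on the subsequence, so the whole sequence converges.

Finally, $\lF$ is closed under adjoints, and taking adjoints preserves bounded invertibility and weak operator convergence. Hence i) also holds for $((A_n^*)_n,A^*)$. What we have just proved then gives $R_n^*\to R^*$ strongly.

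\smallskip\noindent\textbf{Step VII. Necessity of (G3).}
If (G3) fails, there is a subsequence with $w_n\wto0$, $A_nw_n\wto0$ and $q_i^{A_n}(w_n)\to d_i\in\R$ for $i=1,2$, where $d_j<0$ for some $j$. Let $u\in\dom A$ with $s:=\|u\|^2>0$, and choose $\phi_n\to u$ as in Lemma \ref{lem:graph} i). By \eqref{eq:split}, Step V applies to $u_n:=\phi_n+w_n$ with $\xi=Au$ and $\kappa_i=-d_i$. Consequently,
\[
Q_i(u,v)>d_i\ \ (i=1,2)\quad\Longrightarrow\quad(u,v)\in\lK .
\]
Take $v=tu$, where $t:=\alpha+d_1/(2s)$ if $j=1$, and $t:=\beta-d_2/(2s)$ if $j=2$. By \eqref{eq:scalar}, as $s\to\infty$ we have $Q_j(u,v)\to d_j/2\in(d_j,0)$, while the other form tends to $+\infty$. For large $s$ this contradicts the implication above. The proof is complete.\qed

\begin{proof}[Proof of Corollary \ref{cor:bc}]
By Corollary \ref{cor:accr} it suffices to show that (G1) is equivalent to $P_n\to P$. Assume (G1). For $u\in\lV$, Lemma \ref{lem:graph} i) gives $P_nu\to u$. If $u$ is orthogonal to $\lV$ in $\lW$, then every weak cluster point of $P_nu$ lies in $\lV$ by Lemma \ref{lem:graph} ii). Hence $\|P_nu\|_\lW^2=\scp{P_nu}{u}_\lW\to0$.

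Conversely, let $P_n\to P$. Since $\|R_n\|\leq1/m$,
\[
R_nf-P_nRf=R_n\bigl(f-(D+m)P_nRf\bigr)\to0,
\]
so $R_n\to R$ strongly. If $f_n\wto0$, then $R_nf_n$ is bounded in $\lW$. Each of its weak cluster points $u$ satisfies $Pu=u$ and $(D+m)u=0$. Hence $R_nf_n\wto0$. For $f_n:=(R_n^*-R^*)\psi\wto0$ this gives $\|f_n\|^2=\scp{(R_n-R)f_n}{\psi}\to0$.
\end{proof}

\section{G-convergence of classical Friedrichs operators}\label{sec:classical}

Let $\Omega\subseteq\R^d$ be any non-empty open set and $\lH=\mathrm L^2(\Omega;\K^r)$. Let $\mA_1,\dots,\mA_d$ be Hermitian matrix fields of class $\mathrm W^{1,\infty}(\Omega)$. The operator $L_0u=\sum_k\partial_k(\mA_ku)$ on $\mathrm C_c^\infty(\Omega;\K^r)$ and its formal adjoint fit Section \ref{sec:abstract}, with
\[
Du=\sum_{k=1}^d\partial_k(\mA_ku)-\frac12\sum_{k=1}^d(\partial_k\mA_k)u
\]
in the sense of distributions. By Friedrichs' mollifier lemma, compactly supported elements of $\lW$ belong to $\lW_0$. The scalar product of $\K^r$ is written as a dot, and $\lK_r$ is the set $\lK$ formed in $\K^r$.

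Let $\lN_\loc\subseteq\lN$ consist of the operators $(Mu)(x)=\mM(x,u(x))$, where $\mM$ is measurable in $x$ and $\mM(x,\cdot)\in\lN(\K^r)$ for a.e.\ $x$. Its linear elements form the class $\lF_\loc$ of matrix fields in $\lF$.

Put $\mA(x,\xi):=\sum_k\xi_k\mA_k(x)$, and let $\mP(x,\xi)$ be the orthogonal projection onto $\ker\mA(x,\xi)$. The relevant condition is
\[
\mP(x,\xi)\,\mA_k(x)\,\mP(x,\xi)=0\qquad(x\in\Omega,\ \xi\in\R^d\setminus\{0\},\ 1\leq k\leq d).\tag{L}
\]

\begin{theorem}[\textbf{Locality of G-limits}]\label{thm:local}
\leavevmode
\begin{enumerate}
\item[a)] Assume {\rm(L)} and let $M_n\in\lN_\loc$. There are a subsequence and $M\in\lN_\loc$, linear if the $M_n$ are, with the following properties.
\begin{enumerate}
\item[i)] Let $\omega\subseteq\Omega$ be open. If $u_n\wto u$ in $\mathrm L^2(\omega)$ and $Du_n+M_nu_n$ converges strongly in $\mathrm L^2(\omega)$, then $M_nu_n\wto Mu$ in $\mathrm L^2(\omega)$ and $\re(M_nu_n\cdot u_n)\to\re(Mu\cdot u)$ in distributions. The same holds along further subsequences.
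\item[ii)] For every $\lV$ satisfying {\rm(V)}, $D|_\lV+M_n$ $G$-converges to $D|_\lV+M$.
\item[iii)] If the $M_n$ are linear and $(\lV_n)_n$ is any sequence of subspaces satisfying {\rm(V)}, then a further subsequence of $D|_{\lV_n}+M_n$ $G$-converges to $D|_\lV+M$ for some $\lV$ satisfying {\rm(V)}.
\end{enumerate}
\item[b)] Let the $\mA_k$ be constant and let {\rm(L)} fail at $\xi$. Put
\[
s_n(x):=\operatorname{sgn}\sin(n\,\xi\cdot x),\qquad \eps:=(\beta-\alpha)/2,\qquad M_n:=m+\eps s_n .
\]
Then, whichever $\lV$ satisfying {\rm(V)} is chosen, no subsequence of $D|_\lV+M_n$ $G$-converges to $D|_\lV+M$ with $M\in\lN_\loc$.
\end{enumerate}
In particular, for constant $\mA_k$ and any $\lV$ satisfying {\rm(V)}, each of the classes $\lF_\loc$ and $\lN_\loc$ is $G$-compact for $D|_\lV$ if and only if {\rm(L)} holds.
\end{theorem}

We need the existence and localisation theorems for H-measures, due to Tartar \cite{TH} and G\'erard \cite{G}, in the following form. Let $z_n\wto0$ in $\lH$, with supports in a fixed compact subset of $\Omega$, and let $\sum_k\partial_k(\mA_kz_n)\to0$ in $\mathrm H^{-1}$. Then there are a subsequence, a finite positive measure $\mu$ on $\Omega\times\mathrm S^{d-1}$ and a bounded Hermitian matrix function $\sigma$ such that $\mA(x,\xi)\sigma(x,\xi)=0$ $\mu$-a.e.\ and
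\begin{equation}\label{eq:hm}
\int_\Omega\mathbf Bz_n\cdot z_n\,dx\to\int\tr\bigl(\mathbf B(x)\sigma(x,\xi)\bigr)\,d\mu
\end{equation}
for every continuous, compactly supported matrix field $\mathbf B$.

\begin{lemma}\label{lem:cc}
Assume {\rm(L)} and let $\omega\subseteq\Omega$ be open. Suppose that $h_n\wto h$ and $g_n\wto g$ in $\mathrm L^2(\omega)$, and that $Dh_n+g_n$ converges strongly in $\mathrm L^2(\omega)$. Then $\re(g_n\cdot h_n)\to\re(g\cdot h)$ in distributions. If $(h_n,g_n)\in\lK_r$ a.e.\ for all $n$, then $(h,g)\in\lK_r$ a.e.
\end{lemma}

\begin{proof}
Let $\varphi,\chi\in\mathrm C_c^\infty(\omega)$ be real, with $\chi=1$ near the support of $\varphi$, and put $z_n:=\chi(h_n-h)\in\lW_0$. Since $D(h_n-h)+g_n-g\to0$ strongly,
\begin{align*}
\re\int\varphi\,(g_n\cdot h_n-g\cdot h)&=-\re\scp{Dz_n}{\varphi z_n}+o(1)\\
&=\frac12\sum_k\int(\partial_k\varphi)\,\mA_kz_n\cdot z_n+o(1).
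\end{align*}
The second equality follows from $\iscp{\varphi z_n}{z_n}=0$ and the product rule. The sequence $\sum_k\partial_k(\mA_kz_n)$ is weakly null in $\mathrm L^2$ with fixed compact support, so it tends to zero in $\mathrm H^{-1}$. Thus \eqref{eq:hm} applies to every subsequence. As $\sigma$ is Hermitian and $\mA\sigma=0$, we have $\sigma=\mP\sigma\mP$. Hence $\tr(\mA_k\sigma)=\tr(\mP\mA_k\mP\sigma)=0$, and the first claim follows.

For $\varphi\geq0$, the first claim and weak lower semicontinuity of $\int\varphi|\cdot|^2$ give, with $Q_i$ evaluated pointwise,
\[
\int\varphi\,Q_i(h,g)\geq\limsup_{n\to\infty}\int\varphi\,Q_i(h_n,g_n).
\]
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\textbf{Step I. The limit is local.}
Assume (L) and fix one subspace $\lV_*$ satisfying (V). By Corollary \ref{cor:accr}, a subsequence of $D|_{\lV_*}+M_n$ $G$-converges to $D|_{\lV_*}+M$ with $M\in\lN$. For $z\in\lV_*$ put $z_n:=(D|_{\lV_*}+M_n)^{-1}(D+M)z$. Then $z_n\wto z$ and $M_nz_n\wto Mz$. Applying Lemma \ref{lem:cc} to the difference of two such sequences, we get
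\begin{equation}\label{eq:pointwise}
\bigl(z(x)-z'(x),(Mz)(x)-(Mz')(x)\bigr)\in\lK_r\quad\text{for a.e.\ }x .
\end{equation}
By density and continuity, \eqref{eq:pointwise} holds for all $z,z'\in\lH$. In particular, $|Mz-Mz'|\leq\beta|z-z'|$ a.e.

Exhaust $\Omega$ by bounded open sets $\Omega_j$. For $\lambda\in\K^r$ with rational real coordinates and $x\in\Omega_j$, put $\mM(x,\lambda):=(M(\lambda1_{\Omega_j}))(x)$. By \eqref{eq:pointwise}, outside one null set this does not depend on $j$, and $\mM(x,\cdot)$ extends by continuity to an element of $\lN(\K^r)$. For $z\in\lH$ and a.e.\ $x$ we have $|(Mz)(x)-\mM(x,\lambda)|\leq\beta|z(x)-\lambda|$ for all these $\lambda$. Letting $\lambda\to z(x)$ shows that $(Mz)(x)=\mM(x,z(x))$. Thus $M\in\lN_\loc$.

\smallskip\noindent\textbf{Step II. Proof of i) and ii).}
Let $u_n$ be as in i), and let $y$ be a weak cluster point of $M_nu_n$. For $z\in\lV_*$, Lemma \ref{lem:cc} with $h_n=u_n-z_n$ and $g_n=M_nu_n-M_nz_n$ gives $|y-Mz|\leq\beta|u-z|$ a.e.\ on $\omega$. Letting $z$ tend in $\lH$ to the zero extension of $u$, we obtain $y=Mu$. The convergence of the energy densities is Lemma \ref{lem:cc} with $h_n=u_n$ and $g_n=M_nu_n$.

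For ii), note that $(D|_\lV+M_n)^{-1}f$ is bounded in $\lW$ and that $\lV$ is weakly closed. By i), every weak cluster point solves $(D|_\lV+M)u=f$. This equation has exactly one solution, by Lemma \ref{lem:apriori}.

\smallskip\noindent\textbf{Step III. Proof of iii).}
The linear operators $S_n:=(D|_{\lV_n}+M_n)^{-1}$ have norm at most $1/\alpha$, so a subsequence converges weakly to some $S$. By i), $\lV:=\ran S\subseteq\lW$ and $(D+M)S=I$. Let $u_n=S_nf$, $u=Sf$, and $\varphi\in\mathrm C_c^\infty(\Omega)$ with $0\leq\varphi\leq1$. Accretivity of $D|_{\lV_n}$ and $\re(M_nu_n\cdot u_n)\geq0$ give
\[
\re\scp f{u_n}\geq\int\varphi\,\re(M_nu_n\cdot u_n).
\]
We let $n\to\infty$, using i), and then $\varphi\uparrow1$. This yields $\re\scp fu\geq\re\scp{Mu}u$, that is, $\re\scp{Du}u\geq0$.

So $D|_\lV$ is accretive, and $D|_\lV+M$ is bijective with inverse $S$. By Lemma \ref{lem:apriori}, $D|_\lV+m$ is bijective, so $D|_\lV$ is $m$-accretive. The operator $D$ is also accretive on $\lV+\lW_0$. Hence $D+m$ is injective on $\lV+\lW_0$ and already onto on $\lV$, which forces $\lW_0\subseteq\lV$. By Theorem \ref{thm:known}, $\lV$ satisfies (V).

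\smallskip\noindent\textbf{Step IV. Proof of b).}
Let $Y:=\ker\mA(\xi)$ and $a\in\mathrm C_c^\infty(\Omega;Y)$. Since $s_n$ is a function of $\xi\cdot x$ and $\mA(\xi)a=0$, we have $D(s_na)=s_nDa$. In particular $s_na\in\lW_0$. Put
\[
u:=-\eps^{-1}(D+m)a,\qquad u_n:=u+s_na\in\lW_0\subseteq\lV .
\]
Then $u_n\wto u$. As $s_n^2=1$ a.e.,
\[
(D+M_n)u_n=(D+m)u+\eps a+s_n\bigl((D+m)a+\eps u\bigr)=(D+m)u+\eps a ,
\]
which does not depend on $n$. Therefore every $G$-limit $D|_\lV+M$ of a subsequence satisfies $(M-m)u=\eps a$, and $M$ is linear. The adjoints $-D|_{\widetilde\lV}+M_n$ then $G$-converge to $-D|_{\widetilde\lV}+M^*$, and the same computation applies to them. Altogether,
\begin{equation}\label{eq:memory}
(M-m)(D+m)a=-\eps^2a=(M^*-m)(-D+m)a .
\end{equation}

Suppose that $M-m$ is a matrix field $\mE$, and let $v,v'\in Y$. Fix a ball compactly contained in $\Omega$. Choosing $a$ constant on this ball in \eqref{eq:memory} gives $\mE v=-(\eps^2/m)v$ and $\mE^*v'=-(\eps^2/m)v'$ a.e.\ on the ball. Choosing $a=x_kv$ on the ball then gives $\mE\mA_kv=0$. Hence
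\[
0=\mE\mA_kv\cdot v'=\mA_kv\cdot\mE^*v'=-(\eps^2/m)\,\mA_kv\cdot v' .
\]
This holds for all $k$ and all $v,v'\in Y$, so (L) holds at $\xi$, a contradiction.
\end{proof}

\begin{remark}
Condition (L) holds if, for each $x$, the rank of $\mA(x,\xi)$ is constant for $\xi\neq0$. Indeed, $\mP$ is then smooth in $\xi$, and we may differentiate $\mA\mP=0$ in $\xi_k$ and multiply by $\mP$ from the left. Constant rank is not required. For the heat system $D(u,p)=(\partial_tu+\dv p,\nabla u)$, the kernel of the symbol consists of vectors $(0,p)$, so (L) holds.

On the other hand, let $d\geq2$, let the $\mA_k$ be constant, and let $\mA(\eta)$ be positive definite for some $\eta$. If $\zeta$ is not parallel to $\eta$, then $\mA(\xi)$ is singular for some $\xi\in\zeta+\R\eta$, and $\mP(\xi)\mA(\eta)\mP(\xi)\neq0$. Thus \emph{every} symmetric hyperbolic system with constant principal part and at least one space variable develops nonlocal effects from a two-phase laminate in space-time. For variable $\mA_k$ we do not claim that (L) is necessary.
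\end{remark}

\begin{example}[A boundary condition violating (V)]
Let $\Omega$ be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $\nu$. Let $A$ be the restriction of $D(p,u)=(\nabla u,\dv p)$ to those $(p,u)\in\mathrm H(\dv)\times\mathrm H^1$ with $\nu\cdot p=-\kappa u$ on $\Gamma$, where $\kappa>0$. Then
\[
\re\scp{A(p,u)}{(p,u)}=-\kappa\|u\|_{\mathrm L^2(\Gamma)}^2,
\]
so (V) fails. Let $\kappa$ be so small that $2\kappa\|u\|^2_{\mathrm L^2(\Gamma)}\leq\frac\alpha2\|u\|^2+\frac1\beta\|\nabla u\|^2$ on $\mathrm H^1$. Then $q_1^A+q_2^A\geq\frac\alpha2\|\cdot\|^2$. Eliminating $p$ shows that $A+m$ is bijective, by the Lax--Milgram lemma for the coercive form
\[
m^{-1}\scp{\nabla u}{\nabla\phi}+m\scp u\phi-\kappa\scp u\phi_{\mathrm L^2(\Gamma)} .
\]
Both $q_i^A$ are weakly lower semicontinuous, since the trace map into $\mathrm L^2(\Gamma)$ is compact. By Corollary \ref{cor:fixed}, $\lF$ and $\lN$ are $G$-compact for $A$.
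\end{example}

\begin{example}[Vanishing viscosity]
Let $\Omega=\R^d$, let the $\mA_k$ be constant, and let $\nu_n\downarrow0$. The operators $A_n:=D-\nu_n\Delta$ on $\mathrm H^2$ and $A:=D$ are $m$-accretive. Condition (G1) follows from Plancherel's theorem and dominated convergence. So, for any $M_n\in\lN$, a subsequence of $D-\nu_n\Delta+M_n$ $G$-converges to $D+M$ with $M\in\lN$, however the viscosity compares with the scale of the oscillations.
\end{example}

\begin{example}[The role of (G3) and of (L)]
Let $\Omega=(0,1)^2$ with variables $(x,t)$, and let $D=\partial_t$. Condition (L) fails here.

First let $A$ be the restriction of $D$ by $u(\cdot,0)=\kappa u(\cdot,1)$, with $\kappa>1$. Then $\re\scp{Au}u=-\frac12(\kappa^2-1)\|u(\cdot,1)\|^2$. For $\kappa$ close to $1$, the operator $A+m$ is bijective, and (G2) holds by the trace inequality. By Lemma \ref{lem:apriori}, all problems $(A+M)u=f$ with $M\in\lN$ are uniformly well posed. Now choose $\psi\in\mathrm H^1(0,1)$ with $\psi(0)=\kappa$, $\psi(1)=1$ and $\alpha\|\psi\|^2<\frac12(\kappa^2-1)$. If $(e_k)_k$ is orthonormal in $\mathrm L^2(0,1)$, then $w_k(x,t):=e_k(x)\psi(t)$ violates (G3). So $\lF$ is not $G$-compact for $A$: uniform well-posedness does not suffice.

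Next let $s_n(x):=\operatorname{sgn}\sin(nx)$ and $\lV_n:=\{u\in\lW:u(\cdot,0)=s_nu(\cdot,1)\}$. These subspaces satisfy (V). Suppose that a subsequence of $T_n:=D|_{\lV_n}+m+\eps s_n$ $G$-converges to an operator $T$ whose domain contains a non-zero $u\in\mathrm C_c^\infty(\Omega)$ with $u\geq0$. Put $f:=Tu$, $u_n:=T_n^{-1}f$ and $a_n:=s_nu_n$. Both $u_n$ and $a_n$ are bounded in $\lW$, and
\[
(\partial_t+m)a_n+\eps u_n=s_nf,\qquad a_n(\cdot,0)=u_n(\cdot,1),\qquad a_n(\cdot,1)=u_n(\cdot,0).
\]
A weak cluster point $a$ of $(a_n)_n$ therefore satisfies $\partial_t(e^{mt}a)=-\eps e^{mt}u$ and $a(\cdot,0)=a(\cdot,1)=0$, which is impossible. Hence no $G$-limit has the form $D|_\lV+M$ with $\lW_0\subseteq\lV$, even if $M$ is allowed to be nonlocal. Thus (L) cannot be dropped from part iii) of Theorem \ref{thm:local}~a).
\end{example}

\begin{thebibliography}{99}

\bibitem{AEM} N.~Antoni\'c, M.~Erceg, A.~Michelangeli, \emph{Friedrichs systems in a Hilbert space framework: solvability and multiplicity}, J.~Differential Equations \textbf{263} (2017), 8264--8294.

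\bibitem{BSW} A.~Buchinger, N.~Skrepek, M.~Waurick, \emph{Weak operator continuity for evolutionary equations}, arXiv:2309.09499.

\bibitem{BW} A.~Buchinger, M.~Waurick, \emph{A very short course on the Schur topology}, arXiv:2604.01803.

\bibitem{BES} K.~Burazin, M.~Erceg, S.~K.~Soni, \emph{$m$-accretive extensions of Friedrichs operators}, arXiv:2505.03657.

\bibitem{BEW} K.~Burazin, M.~Erceg, M.~Waurick, \emph{G-convergence of Friedrichs systems revisited}, arXiv:2307.01552.

\bibitem{BEW2} K.~Burazin, M.~Erceg, M.~Waurick, \emph{Evolutionary equations are $G$-compact}, arXiv:2311.12213.

\bibitem{BV} K.~Burazin, M.~Vrdoljak, \emph{Homogenisation theory for Friedrichs systems}, Commun. Pure Appl. Anal. \textbf{13} (2014), 1017--1044.

\bibitem{CDD} V.~Chiad\`o Piat, G.~Dal Maso, A.~Defranceschi, \emph{G-convergence of monotone operators}, Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 123--160.

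\bibitem{ES} M.~Erceg, S.~K.~Soni, \emph{The von Neumann extension theory for abstract Friedrichs operators}, arXiv:2312.09618.

\bibitem{EGC} A.~Ern, J.-L.~Guermond, G.~Caplain, \emph{An intrinsic criterion for the bijectivity of Hilbert operators related to Friedrichs' systems}, Comm. Partial Differential Equations \textbf{32} (2007), 317--341.

\bibitem{F} K.~O.~Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. \textbf{11} (1958), 333--418.

\bibitem{G} P.~G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem{M} U.~Mosco, \emph{Convergence of convex sets and of solutions of variational inequalities}, Adv. Math. \textbf{3} (1969), 510--585.

\bibitem{MT} F.~Murat, L.~Tartar, \emph{H-convergence}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 21--43.

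\bibitem{S} S.~Spagnolo, \emph{Sulla convergenza di soluzioni di equazioni paraboliche ed ellittiche}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968), 571--597.

\bibitem{TH} L.~Tartar, \emph{H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{115} (1990), 193--230.

\bibitem{T90} L.~Tartar, \emph{Memory effects and homogenization}, Arch. Rational Mech. Anal. \textbf{111} (1990), 121--133.

\bibitem{T09} L.~Tartar, \emph{The General Theory of Homogenization}, Springer, 2009.

\bibitem{W} M.~Waurick, \emph{Nonlocal $H$-convergence}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No.~159.

\end{thebibliography}

\end{document}
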